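\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Permutation that Orders Fractional Parts\\ Can Have Nearly Maximal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil #1 \right\rceil}
\newcommand{\fp}[1]{\{ #1 \}}
\newcommand{\tf}[1]{[\![ #1 ]\!]}
\newcommand{\al}{\alpha}
\newcommand{\pan}{\pi_{\alpha,n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{xmp}{\bigskip\noindent{\bf Example:}\;}{\hfill $\square$\bigskip}
\newenvironment{cnj}{\bigskip\noindent{\bf Conjecture:}\;}{\bigskip}
\newenvironment{proofof}[1]{\medskip\noindent{\em Proof of #1.}}{\qed\medskip}

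\begin{document}
\maketitle

\begin{abstract}
For irrational $\al$, let $\pan\in S_n$ be the S\'os permutation, which sorts the fractional parts $\fp{\al},\dots,\fp{n\al}$. O'Bryant asked for the size of its mean order $I(n)=\int_0^1\ord(\pan)\,d\al$. We prove that $I(n)=\exp(n^{1/2+o(1)})$, so that $I(n)$ has the same growth exponent as the largest order of any element of $S_n$. For almost all $n$ it exceeds every fixed power of the mean order of a random permutation. The proof locates an integrable piecewise linear map, the tropical Somos-5 map, inside $\pan$. We also show that a topologically generic $\al$ has $\ord(\pan)=\exp(n^{1/2+o(1)})$ along a sequence of $n$, and we disprove O'Bryant's conjecture that $\sum_{n\le N}\sgn(\pan)\ll\log N$ for almost all $\al$.
\end{abstract}

\section{Introduction}

Let $\al\in(0,1)$ be irrational and let $n$ be a positive integer. The {\em S\'os permutation} $\pan\in S_n$ is determined by
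$$\fp{\pan(1)\al}<\fp{\pan(2)\al}<\dots<\fp{\pan(n)\al}.$$
It changes only when $\al$ crosses a fraction with denominator at most $n$, so at most $n^2$ of the $n!$ elements of $S_n$ arise in this way. S\'os~\cite{Sos} found a recurrence for $\pan$, from which the Three-Distance Theorem follows. These permutations have since been enumerated~\cite{BKPT}, shown to be quasirandom~\cite{Cooper}, and had their Schensted shapes described~\cite{LP}.

Much less is known about $\pan$ as an element of a group. O'Bryant~\cite{OB} showed that a matrix built from the factors of length $n$ of a Sturmian word of slope $\al$ is similar to the permutation matrix of $\pan$; for further work on such matrices see Reutenauer \& Shallit~\cite{RS}. He computed the order $\ord(\pan)$ for certain $n$ attached to the continued fraction of $\al$, and deduced that $\ord(\pan)<n$ infinitely often. Cl\'ement~\cite{Clement} has recently described the cycles at denominators of convergents of certain quadratic irrationals. In these cases $\pan$ is an affine map of a cyclic group, and its order is small.

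O'Bryant also asked whether $\ord(\pan)$ is infinitely often exceptionally large, and what can be said about
$$I(n):=\int_0^1\ord(\pan)\,d\al .$$
He knew of no non-trivial bound on $I(n)$. We know of none proved since, nor of any proof that the orders of S\'os permutations can grow faster than every power of $n$. Our main result determines the growth exponent of $I(n)$.

\begin{thm}\label{thm.Mean}
As $n\to\infty$,
$$I(n)=\exp\big(n^{1/2+o(1)}\big).$$
Moreover, if $\omega(n)$ is any function tending to infinity, then $\log I(n)\ge\sqrt n/\omega(n)$ for all $n$ outside a set of density zero.
\end{thm}

Two classical results put this in context. Landau~\cite{Landau} proved that the largest order of an element of $S_n$ is $\exp((1+o(1))\sqrt{n\log n})$. This is our upper bound, and the content of Theorem~\ref{thm.Mean} is that the small family of S\'os permutations reaches the same exponent for every large $n$. Goh \& Schmutz~\cite{GS} proved that the mean order $\mu_n$ of all the elements of $S_n$ satisfies $\log\mu_n\sim c\sqrt{n/\log n}$ for a constant $c>0$. Hence, for each fixed $K$, we have $I(n)>\mu_n^K$ for almost all $n$.

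The large orders have a geometric source. For well chosen $\al$, part of $\pan^{-1}$ is exactly conjugate to the action on lattice points of
$$(x,y)\mapsto\big(y,\ a-x-\max(y,0)\big),$$
which is a tropical form of the map underlying the Somos-5 recurrence. This map rotates each of a family of nested pentagons. Their perimeters form an arithmetic progression, and so many different primes divide the order.

The slopes used for Theorem~\ref{thm.Mean} tend to 0 as $n$ grows. A second construction works near every fraction with an even denominator, and gives large orders for a fixed $\al$.

\begin{thm}\label{thm.Generic}
Let $\omega(n)$ tend to infinity. For all irrational $\al\in(0,1)$ outside a set of the first Baire category, there are infinitely many $n$ with
$$\log\ord(\pan)\ge\sqrt n/\omega(n).$$
\end{thm}

Finally, O'Bryant conjectured that $\sum_{n\le N}\sgn(\pan)\ll\log N$ for almost all $\al$. This is false. Combining his formula for the sign with known theorems on translation surfaces, we find the true exponent.

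\begin{thm}\label{thm.Sign}
For almost every $\al$,
$$\limsup_{N\to\infty}\frac{\log\big|\sum_{n=1}^N\sgn(\pan)\big|}{\log N}=\frac12 .$$
\end{thm}

The three theorems are proved in Sections~\ref{sec.Mean}, \ref{sec.Fixed} and~\ref{sec.Sign}. These sections do not depend on one another, except that Section~\ref{sec.Fixed} uses Lemma~\ref{lem.Columns}. Section~\ref{sec.Questions} records what remains open.

\section{The Mean Order}\label{sec.Mean}

\subsection{Definitions}

We write $\tf{Q}$ for 1 or 0 according as $Q$ holds or fails, $\|x\|$ for the distance from $x$ to the nearest integer, and $y^+$ for $\max(y,0)$. It is convenient to work with $\sigma:=\pan^{-1}$, which has the same order as $\pan$. It records ranks:
$$\sigma(k)=\#\{j\colon 1\le j\le n,\ \fp{j\al}\le\fp{k\al}\}.$$
We need two descriptions of $\sigma$.

\begin{lem}\label{lem.Formula}
Set $C(k):=\#\{j\colon 0\le j<k,\ \fp{j\al}\ge\fp{n\al}\}$. For $1\le k\le n$,
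$$\sigma(k)=\ceiling{n\al}k-n\floor{k\al}-C(k).$$
\end{lem}

\begin{proof}
For all integers $j$ and $k$,
\begin{equation}\label{eq.Bracket}
\tf{\fp{j\al}\le\fp{k\al}}=1+\floor{(k-j)\al}-\floor{k\al}+\floor{j\al}.
\end{equation}
The sum of the left side over $1\le j\le n$ is $\sigma(k)$, where $\sigma(0):=0$. So for $0\le k<n$,
$$\sigma(k+1)-\sigma(k)=\floor{k\al}-\floor{(k-n)\al}-n\big(\floor{(k+1)\al}-\floor{k\al}\big).$$
By Eq.~(\ref{eq.Bracket}) with $j=n$, we have $\floor{k\al}-\floor{(k-n)\al}=\ceiling{n\al}-\tf{\fp{k\al}\ge\fp{n\al}}$. Summing over $k$ gives the formula.
\end{proof}

\begin{lem}\label{lem.Columns}
Suppose that $\gcd(p,q)=1$ and $0<\frac pq-\al<\frac1{qn}$. Let $w(k)\in\{1,\dots,q\}$ be the residue of $pk$ modulo $q$. Then $\pan$ lists $1,\dots,n$ by increasing $w(k)$, with ties listed by decreasing $k$. In particular, $\sigma$ is the same for all such $\al$, and $\sigma(k+q)=\sigma(k)-1$ for $1\le k\le n-q$.
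\end{lem}

\begin{proof}
For $1\le k\le n$ we have $0<k(\frac pq-\al)<\frac1q$, whence $\fp{k\al}=\frac{w(k)}q-k(\frac pq-\al)$.
\end{proof}

\begin{xmp}
Let $n=33$ and let $\al$ be slightly less than $\frac16$. Lemma~\ref{lem.Columns} gives $\sigma(6u+v)=5v+\min(v,3)-u$ for $1\le v\le 6$. One cycle of $\sigma$ is
$$(8,11,27,14,10,22,20,9,17,26).$$
When $1,\dots,33$ are written in rows of six, this cycle is the boundary of a pentagon:
$$\begin{array}{cccccc}
1&2&3&4&5&6\\
7&\bf 8&\bf 9&\bf 10&\bf 11&12\\
13&\bf 14&15&16&\bf 17&18\\
19&\bf 20&21&\bf 22&23&24\\
25&\bf 26&\bf 27&28&29&30\\
31&32&33&&&
\end{array}$$
In the coordinates $k=15+6x+y$, it is an orbit of $(x,y)\mapsto(y,1-x-y^+)$.
\end{xmp}

\subsection{A Map with Invariant Pentagons}

For a positive integer $a$, define $F_a\colon\Z^2\to\Z^2$ by
$$F_a(x,y):=(y,\ a-x-y^+).$$
The Somos-5 recurrence reduces to $h_{t+1}h_th_{t-1}=\gamma h_t+\delta$ (see Hone~\cite{Hone}). Replacing products by sums and sums by maxima, and setting $h_t=-x_t$ and $\gamma=\delta=-a$, gives $x_{t+1}+x_{t-1}=a-x_t^+$, which is $F_a$. Nobe~\cite{Nobe} showed that maps of this kind are translations on tropical elliptic curves. The next lemma is an instance of his description, which we verify directly.

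\begin{lem}\label{lem.Pentagon}
For every positive integer $E$, the map $F_a$ has a cycle of length
$$\frac{7E+3a}{\gcd(E,a)}$$
contained in the square $[-E,E+a]^2$.
\end{lem}

\begin{proof}
Set $M=E+a$. The points
\begin{gather*}
V_0=(-E,-E),\quad V_1=(0,-E),\quad V_2=(M,-E),\quad V_3=(M,0),\\
V_4=(0,M),\quad V_5=(-E,M),\quad V_6=(-E,0)
\end{gather*}
lie in counterclockwise order on the boundary of the pentagon $V_0V_2V_3V_4V_5$. Each segment in the first row of the table below lies in $y\ge0$ or in $y\le0$, so $F_a$ is affine on it. Evaluating $F_a$ at the endpoints gives the second row. The third row is the number of lattice steps, which is the same for each segment and its image.
$$\begin{array}{l|cccccc}
\text{segment}&V_0V_2&V_2V_3&V_3V_4&V_4V_5&V_5V_6&V_6V_0\\
\text{image}&V_5V_0&V_0V_1&V_1V_2&V_2V_3&V_3V_4&V_4V_5\\
\text{steps}&E+M&E&M&E&M&E
\end{array}$$
Thus the boundary carries $4E+3M=7E+3a$ lattice points, and $F_a$ moves each of them $E+M=2E+a$ steps clockwise. Finally, $\gcd(7E+3a,2E+a)=\gcd(E,a)$.
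\end{proof}

\subsection{The Pentagons inside $\pan$}

Call a positive integer $p\le n^{1/4}$ {\em suitable for $n$} if, with $q:=\ceiling{\sqrt{np}\,}$,
$$0.73\le\fp{\sqrt{np}}\le0.74\qquad\text{and}\qquad\gcd\big(p,\,q(q+1)\big)=1.$$

\begin{prop}\label{prop.Embed}
Let $n$ be sufficiently large, let $p$ be suitable for $n$, and let $0<\frac pq-\al<\frac1{qn}$. Then
$$\log\ord(\pan)\ge\tfrac17\sqrt{n/p}.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem.Columns} we may assume that $\frac pq-\al<n^{-10}$. All the estimates below are uniform in $p$. Set $L=1/\al$ and $\theta=\fp{n\al}$. Then
$$L=\frac qp+O(n^{-8}),\qquad L\ge\sqrt{n/p}\ge n^{3/8},\qquad p=o(L).$$
Write $\sqrt{np}=q-d$, so that $0.26\le d\le0.27$. Since $np/q=q-2d+d^2/q$, we have
\begin{equation}\label{eq.Theta}
\ceiling{n\al}=q,\qquad n=(q-1+\theta)L,\qquad 0.46-o(1)\le\theta\le0.48+o(1).
\end{equation}

We first choose an origin. As $\gcd(p,q+1)=1$, there are integers $i$ and $e$ with $0\le i<p$ and $(q+1)i+1=ep$. Note that $e=iL+O(1)$. Set
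$$v_0:=\ceiling{(i+\theta)L},\qquad u_0:=v_0-e=\theta L+O(1),$$
and define
$$\kappa(x,y):=q(u_0+x)+v_0+y,\qquad a:=qe-ni-C(v_0)-u_0-v_0.$$

Next we estimate the integer $a$. The integers counted by $C(v_0)$ are those in the $i$ intervals $[(m+\theta)L,(m+1)L)$ with $0\le m<i$. Hence $C(v_0)=i(1-\theta)L+O(p)$. Also $qe=((q+1)i+1)L+O(1)$, so Eq.~(\ref{eq.Theta}) gives $qe-ni=((2-\theta)i+1)L+O(1)$. Therefore
\begin{align*}
a&=\big((2-\theta)i+1-i(1-\theta)-\theta-(i+\theta)\big)L+O(p)\\
 &=(1-2\theta)L+O(p).
\end{align*}
In particular, $1\le a\le L/12$ when $n$ is large.

Now let $x,y$ be integers with $|x|,|y|\le L/3$, and set $u=u_0+x$ and $v=v_0+y$. By Eq.~(\ref{eq.Theta}) we have $i<v\al<i+1$ and $0\le u\le0.82L$. It follows that $1\le v\le q$ and $1\le\kappa(x,y)\le n$, and also that $\kappa$ is one-to-one on this square. An integer $j$ between $v$ and $v_0$ has $\floor{j\al}=i$, and it has $\fp{j\al}\ge\theta$ exactly when $j\ge v_0$. Thus $C(v)=C(v_0)+y^+$. Applying Lemma~\ref{lem.Columns} and then Lemma~\ref{lem.Formula},
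\begin{align*}
\sigma(\kappa(x,y))&=\sigma(v)-u\\
&=q(v_0+y)-ni-C(v_0)-y^+-u_0-x\\
&=q(u_0+y)+v_0+(a-x-y^+)\\
&=\kappa(F_a(x,y)).
\end{align*}
So each cycle of $F_a$ within $[-L/3,L/3]^2$ gives a cycle of $\sigma$ of the same length.

Let $\ell$ be a prime with $L/12<\ell\le L/4$. Since $\ell>7$, there is an $E$ with $1\le E\le\ell$ and $\ell\mid 7E+3a$. We have $E+a\le L/3$, so by Lemma~\ref{lem.Pentagon} the permutation $\sigma$ has a cycle of length $(7E+3a)/\gcd(E,a)$. This length is divisible by $\ell$, because $\gcd(E,a)\le a<\ell$. By the Prime Number Theorem,
$$\log\ord(\sigma)\ge\sum_{L/12<\ell\le L/4}\log\ell=\big(\tfrac16+o(1)\big)L,$$
and the proposition follows.
\end{proof}

We remark that the same computation with $p=1$, $q$ large and even, and $n=q^2-q/2$ gives $a=1$. Then $\pan$ has cycles of all the lengths $10,17,24,\dots$ up to about $\frac73\sqrt n$. The number of different cycle lengths is thus within a constant factor of $\sqrt{2n}$, which no element of $S_n$ can exceed.

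\subsection{The Existence of Suitable Numerators}

We use the following standard estimate.

\begin{lem}\label{lem.Corput}
Fix $K\ge2$ and a positive integer $W$. There is an $\eta\in(0,1)$ such that
$$\#\{t\colon D<t\le2D,\ t\equiv c\ (\mathrm{mod}\ W),\ Yt^\gamma\bmod1\in J\}=\frac{|J|\,D}{W}+O(D^{1-\eta}),$$
uniformly for $D\ge2$, $D^2\le Y\le D^K$, $\gamma=\pm\frac12$, $0\le c<W$, and arcs $J\subset\R/\Z$.
\end{lem}

\begin{proof}
Let $1\le h\le D$ and $H=hYD^\gamma$, so that $D^{3/2}\le H\le D^{K+3/2}$. On the relevant range of $m$, the $r$-th derivative of $f(m)=hY(c+Wm)^\gamma$ has absolute value $\asymp HD^{-r}$ for each fixed $r\ge1$. For such functions and fixed $r\ge2$, van der Corput's estimate \cite[Theorem~2.9]{GK} states that
$$\sum_m\exp\big(2\pi\sqrt{-1}f(m)\big)\ll D\,(HD^{-r})^{1/(2^r-2)}+D/H.$$
With $r=\ceiling{K}+3$ this saves a fixed power of $D$. The Erd\H{o}s--Tur\'an inequality~\cite[Chapter~2]{KN} completes the proof.
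\end{proof}

\begin{lem}\label{lem.All}
Fix $0<\varepsilon\le\frac1{10}$. Every sufficiently large $n$ has a suitable $p\le2n^\varepsilon$.
\end{lem}

\begin{proof}
Let $P=n^\varepsilon$, and let $W$ be the product of the primes below 1000. We use Lemma~\ref{lem.Corput} with $K=3/\varepsilon$ and the moduli $W$ and 1. Call $p$ a {\em candidate} if
$$P<p\le2P,\qquad p\equiv1\pmod W,\qquad 0.73\le\fp{\sqrt{np}}\le0.74.$$
Taking $Y=\sqrt n$ and $D=P$, we see that there are $(\frac1{100}+o(1))P/W$ candidates.

Suppose that a candidate $p$ is not suitable. Then $p=\ell m$ for some prime $\ell>1000$ which divides $q$ or $q+1$. Both $q$ and $q+1$ are within 2 of $\sqrt{np}$, so on dividing by $\ell$ we obtain
\begin{equation}\label{eq.Bad}
\big\|\sqrt{nm/\ell}\,\big\|\le 2/\ell.
\end{equation}
We count the pairs $(\ell,m)$ that can arise.

If $\ell\le\sqrt P$, fix $\ell$. Then $m$ lies in $(P/\ell,2P/\ell]$ and in one residue class modulo $W$. Apply Lemma~\ref{lem.Corput} with $Y=\sqrt{n/\ell}$ and $\gamma=\frac12$. The number of such pairs satisfying Eq.~(\ref{eq.Bad}) is at most
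$$\sum_{1000<\ell\le\sqrt P}\left(\frac{4P}{W\ell^2}+O\big((P/\ell)^{1-\eta}\big)\right)\le\frac{P}{250W}+O(P^{1-\eta/2}).$$

If $\ell>\sqrt P$, then $m<2\sqrt P$. Fix $m$, let $\ell$ run over all the integers in $(P/m,2P/m]$, and weaken the right side of Eq.~(\ref{eq.Bad}) to $2/\sqrt P$. Apply Lemma~\ref{lem.Corput} with $Y=\sqrt{nm}$ and $\gamma=-\frac12$. The number of these pairs is at most
$$\sum_{m<2\sqrt P}\left(\frac{4\sqrt P}{m}+O\big((P/m)^{1-\eta}\big)\right)=o(P).$$
Since $\frac1{250}<\frac1{100}$, some candidate is suitable.
\end{proof}

\begin{lem}\label{lem.Most}
The upper density of the set of $n$ having no suitable $p\le P$ tends to 0 as $P\to\infty$.
\end{lem}

\begin{proof}
Let $p$ be an odd prime and $n\ge p^4$. If $0.73/p\le\fp{\sqrt{n/p}}\le0.74/p$, then $\sqrt{np}$ lies in $[0.73,0.74]$ modulo $p$. In that case $q\equiv1\pmod p$, and $p$ is suitable.

The numbers $1/\sqrt p$ are linearly independent over $\Q$, and $c\sqrt n$ is uniformly distributed modulo 1 for every real $c\ne0$. By Weyl's criterion, the sequences $\sqrt{n/p}$, for the odd primes $p\le P$, are jointly uniformly distributed modulo 1. The upper density in question is therefore at most the product of $1-\frac1{100p}$ over these primes. This tends to 0, since $\sum1/p$ diverges.
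\end{proof}

\subsection{Proof of Theorem~\ref{thm.Mean}}

\begin{proofof}{Theorem~\ref{thm.Mean}}
Landau's theorem gives $\log I(n)\le(1+o(1))\sqrt{n\log n}$. If $n$ is large and $p$ is suitable for $n$, then Proposition~\ref{prop.Embed} applies on a subinterval of $(0,1)$ of length $1/(qn)\ge n^{-2}$. Hence
$$\log I(n)\ge\tfrac17\sqrt{n/p}-2\log n.$$
With Lemma~\ref{lem.All}, this gives $\log I(n)\ge n^{1/2-\varepsilon}$ for each $\varepsilon>0$ and all large $n$.

For fixed $P$, the same inequality shows that all but finitely many of the $n$ with $\log I(n)<\sqrt n/\omega(n)$ have no suitable $p\le P$. By Lemma~\ref{lem.Most}, these $n$ have density zero.
\end{proofof}

\section{Large Orders for a Fixed Irrational}\label{sec.Fixed}

\subsection{A Second Map}

Throughout this section $b$ is an even positive integer. Define
$$\varphi(Y):=\frac{\min(Y^+,b)}{b},\qquad G_b(X,Y):=\big(Y,\ \tfrac b2-X+\varphi(Y)\big).$$
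Because $\varphi$ has a piece of slope $1/b$, iterating $G_b$ can introduce higher and higher denominators. The following orbits avoid this.

\begin{lem}\label{lem.Ramp}
Let $M\ge b$ be an integer. The point $(M,M)$ is fixed by $G_b^{\,8M-2b-3}$ but not by $G_b$. Every point of its orbit has both coordinates in $\frac1b\Z\cap[-2M,2M]$.
\end{lem}

\begin{proof}
Let $X$ be an integer and let $Y\ge b$. Set $X'=\frac b2+1-X$ and $Y'=\frac b2-Y+\varphi(X')$, and note that $Y'\le0$. Four applications of $G_b$ give
\begin{equation}\label{eq.Four}
(X,Y)\mapsto(Y,X')\mapsto(X',Y')\mapsto(Y',X-1)\mapsto\big(X-1,\ Y+\varphi(X-1)-\varphi(X')\big).
\end{equation}
For integers $X$, define
$$\Psi(X):=\sum_{j\le X-1}\varphi(j)+\sum_{j\le b/2-X}\varphi(j).$$
Then $\Psi(X)-\Psi(X-1)=\varphi(X-1)-\varphi(X')$, so the four steps in Eq.~(\ref{eq.Four}) together preserve $Y+\Psi(X)$. The function $\Psi$ is nonnegative and convex, and $\Psi(X')=\Psi(X)$. Hence
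$$0\le\Psi(X)\le\Psi(M)\le M\qquad\text{for}\quad \tfrac b2+1-M\le X\le M.$$

Starting from $(M,M)$, we may therefore apply Eq.~(\ref{eq.Four}) repeatedly while $X$ descends through this range, since $Y=M+\Psi(M)-\Psi(X)$ stays in $[M,2M]$. After $2M-\frac b2-1$ rounds we reach $(\frac b2+1-M,\,M)$, and one more application of $G_b$ returns us to $(M,M)$. The total number of steps is $8M-2b-3$.

The claim about the coordinates can be read from Eq.~(\ref{eq.Four}), as $\varphi(\Z)\subset\frac1b\Z$. Lastly, $G_b(M,M)=(M,\frac b2+1-M)\ne(M,M)$.
\end{proof}

\subsection{The Second Map inside $\pan$}

\begin{prop}\label{prop.Second}
There is an absolute constant $C_0$ with the following property. Let $b$ be even, $q\ge C_0b^3$, $1\le p<q$ and $bp\equiv1\pmod q$. If
$$n=bq^2+b^3+b-1\qquad\text{and}\qquad 0<\frac pq-\al<\frac1{qn},$$
then
$$\log\ord(\pan)\ge\frac{q}{3b^2}\ge\frac{\sqrt n}{5\,b^{5/2}}.$$
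\end{prop}

\begin{proof}
Note that $q$ is odd and coprime to both $p$ and $b$. Set $\rho=b^3+b-1$; we may assume that $\rho<q/2$. For $1\le w\le q$, let {\em column $w$} be the set of $k\in\{1,\dots,n\}$ with $k\equiv bw\pmod q$. By Lemma~\ref{lem.Columns}, if $k$ is in column $w$, then $\sigma(k)$ is the total size of columns $1,\dots,w$, minus the number of elements of column $w$ that are less than $k$.

Column $w$ has $bq$ elements, and one extra element exactly when $bw\in(jq,jq+\rho]$ for some $0\le j<b$. For $j=0$ this interval contains $b^2$ multiples of $b$. For $1\le j<b$ it contains $b^2+1$ of them, since $b\nmid jq$.

Set $w_0=(q+1)/2$, and let $w=w_0+y$ with $|y|\le q/(2b)$. The intervals with $j<b/2$ lie below $bw$, and those with $j>b/2$ lie above it. The interval with $j=b/2$ accounts for the columns $w_0,\dots,w_0+b^2$. So the total size of columns $1,\dots,w$ is
$$bqw+\tfrac b2(b^2+1)-1+\tf{y\ge0}+\min(y^+,b^2).$$
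If $k=qU+bw$ lies in $\{1,\dots,n\}$, then the number of smaller elements in its column is
$$\ceiling{k/q}-1=U+\tfrac b2+\tf{y\ge0}-1.$$
Subtracting, we find that
\begin{equation}\label{eq.Second}
\sigma(qU+bw)=bqw+\tfrac12b^3+\min(y^+,b^2)-U.
\end{equation}

Now define
$$\kappa(X,Y):=qb(w_0-1+bX)+b(w_0+bY).$$
Consider $X,Y\in\frac1b\Z$ with $|X|,|Y|\le q/(2b^2)$. Here $0\le w_0-1+bX\le 3q/4$ and $1\le w_0+bY\le q$, so $\kappa$ maps these points one-to-one into $\{1,\dots,n\}$. Apply Eq.~(\ref{eq.Second}) with $y=bY$ and $U=b(w_0-1+bX)$. Since $q-(w_0-1)=w_0$, we obtain
$$\sigma(\kappa(X,Y))=qb(w_0-1+bY)+bw_0+b^2\big(\tfrac b2-X+\varphi(Y)\big)=\kappa(G_b(X,Y)).$$

By Lemma~\ref{lem.Ramp}, every prime of the form $8M-2b-3$ with $b\le M\le q/(4b^2)$ is thus the length of a cycle of $\sigma$. Set $T=q/b^2$, so that $T\ge C_0b$. The residue $-2b-3$ is odd, so the Prime Number Theorem for progressions modulo 8 shows that the logarithms of these primes sum to $(\frac12+o(1))T-O(b)$ as $T\to\infty$. This is at least $T/3$ if $C_0$ is large. The last inequality of the proposition holds because $n\le2bq^2$.
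\end{proof}

\subsection{Proof of Theorem~\ref{thm.Generic}}

\begin{proofof}{Theorem~\ref{thm.Generic}}
Let ${\cal U}_N$ be the union of the open intervals $(\frac pq-\frac1{qn},\frac pq)$ over those $b,p,q,n$ in Proposition~\ref{prop.Second} for which $n\ge N$ and $\omega(n)\ge5b^{5/2}$. Every irrational in $\bigcap_N{\cal U}_N$ has the required property, so it suffices to show that each ${\cal U}_N$ is dense in $(0,1)$.

Let $c/b\in(0,1)$ be in lowest terms with $b$ even; such fractions are dense. Let $q\to\infty$ through the solutions of $cq\equiv-1\pmod b$, and set $p=(cq+1)/b$. The corresponding intervals eventually lie in ${\cal U}_N$, and they converge to $c/b$.
\end{proofof}

\begin{xmp}
Let $\al$ have continued fraction $[0;3^{1!},3^{2!},3^{3!},\dots]$ and convergents $p_k/q_k$, so that $\log q_k\sim k!\log3$. If $k\equiv2\pmod6$, then $q_k$ is even, $q_kp_{k+1}-p_kq_{k+1}=1$, and
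$$0<\frac{p_{k+1}}{q_{k+1}}-\al<\frac1{q_{k+1}q_{k+2}}.$$
For large $k$ of this form, Proposition~\ref{prop.Second} applies with $b=q_k$ and $p/q=p_{k+1}/q_{k+1}$, and $b=n^{o(1)}$. Thus $\ord(\pan)=\exp(n^{1/2+o(1)})$ along $n=q_kq_{k+1}^2+q_k^3+q_k-1$.
\end{xmp}

\section{Sums of Signs}\label{sec.Sign}

\subsection{Results from the Literature}

Set $\epsilon_m:=\prod_{\ell=1}^m(-1)^{\floor{2\ell\al}}$, with $\epsilon_0=1$. O'Bryant \cite[Theorem~1.3]{OB} proved that $\sgn(\pan)=\epsilon_{\floor{n/2}}$. Consequently
\begin{equation}\label{eq.Signs}
\sum_{n=1}^N\sgn(\pan)=2\sum_{0\le m<N/2}\epsilon_m+O(1).
\end{equation}
The sequence $\epsilon_m$ comes from one of the skew products introduced by Veech~\cite{Veech}, and it is well known that these describe linear flows on two tori glued along a slit. We estimate the sum by the method that Delecroix, Hubert \& Leli\`evre~\cite{DHL} used for the wind-tree model; their paper also explains the terminology.

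Let $S$ be a compact translation surface. We use three facts.
\begin{enumerate}
\item[(a)] For almost every direction, the surface obtained by rotating that direction to the vertical is Birkhoff generic for the natural measure on the $SL_2(\R)$-orbit closure of $S$, and Oseledets generic for the Kontsevich--Zorich cocycle (Chaika \& Eskin~\cite{CE}).
\item[(b)] In such a direction, suppose that $f\in H^1(S;\R)$ has Lyapunov exponent $\nu>0$. Let $\gamma_T$ be the initial segment of length $T$ of an infinite trajectory, closed up by a path of bounded length. Then $\limsup_{T\to\infty}\log|\langle f,\gamma_T\rangle|/\log T=\nu$. This is \cite[Theorem~2]{DHL}, which extends work of Zorich, Forni and Bufetov.
\item[(c)] If $S$ has genus two and two cone points of angle $4\pi$, then the Lyapunov exponents are $1,\frac12,-\frac12,-1$ (Bainbridge~\cite{Bainbridge}).
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm.Sign}}

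\begin{proofof}{Theorem~\ref{thm.Sign}}
Take two copies $S_{+1}$ and $S_{-1}$ of $\R^2/\Z^2$, slit each along $\{0\}\times[\frac12,1]$, and glue them crosswise. The resulting surface $S$ is of the type in (c).

Follow the trajectory of slope $\al$ from the point $(\frac14,\frac\al4)$ of $S_{+1}$. It never meets a cone point, as $\al$ is irrational. At abscissa $\ell\in\Z$ it changes sheets exactly when $\fp{\ell\al}>\frac12$, that is, when $\floor{2\ell\al}$ is odd. So at abscissa $m+\frac12$ it lies in $S_{\epsilon_m}$.

Each sheet contains the closed curve $\{\frac12\}\times\R/\Z$. Let $f\in H^1(S;\Z)$ be the class that counts signed rightward crossings of this curve in $S_{+1}$, minus those in $S_{-1}$. For $T=M\sqrt{1+\al^2}$ we then have
\begin{equation}\label{eq.Pairing}
\langle f,\gamma_T\rangle=\sum_{0\le m<M}\epsilon_m+O(1).
\end{equation}
The class $f$ is nonzero, because it takes the value 1 on the horizontal loop at height $\frac14$ in $S_{+1}$.

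The involution that exchanges the sheets splits $H^1(S;\R)$ into two planes, each preserved by the cocycle. The invariant plane is pulled back from the torus and carries the exponents $\pm1$. By (c), the anti-invariant plane carries the exponents $\pm\frac12$, and it contains $f$.

In a direction satisfying (a), the Teichm\"uller geodesic returns to a fixed compact set at arbitrarily large times. Over that set the norms of nonzero integral classes are bounded below, so $f$ cannot have a negative exponent. Its exponent is therefore $\frac12$. The theorem now follows from (b) and Eqs.~(\ref{eq.Signs}) and~(\ref{eq.Pairing}).
\end{proofof}

\section{Unanswered Questions}\label{sec.Questions}

Theorem~\ref{thm.Mean} gives the exponent of $\log I(n)$ but not its exact order. For almost all $n$ our bounds differ by little more than a factor of $\sqrt{\log n}$. Landau's bound is attained by choosing cycle lengths to be primes, and we see no mechanism by which a S\'os permutation could prefer them.

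\begin{cnj}
There is an absolute constant $C$ such that $\log\ord(\pan)\le C\sqrt n$ for all $\al$ and $n$.
\end{cnj}

O'Bryant's question about large orders was posed for every irrational $\al$, and Theorem~\ref{thm.Generic} answers it only for a residual set. The irrationals produced by our proof are very well approximable and form a set of measure zero. Does $\ord(\pan)$ exceed every power of $n$ infinitely often for almost all $\al$? Does it for $\al=\frac{\sqrt5-1}2$?

Our lower bound for $I(n)$ comes from a single short interval of slopes, so it says nothing about the median of $\ord(\pan)$. Is $\log\ord(\pan)$ about $\frac12\log^2n$ for most $\al$, as it is for most elements of $S_n$? We also do not know whether $I(n+1)<I(n)$ infinitely often.

Finally, let $J\subset(0,1)$ be an interval. Proposition~\ref{prop.Second} shows that $\log\int_J\ord(\pan)\,d\al\gg_J\sqrt n$ for infinitely many $n$. Is this logarithm $n^{1/2+o(1)}$ as $n$ runs through all the integers?

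\end{document}
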